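\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\init}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lap}{\Delta^{\alpha/2}}
\newcommand{\weight}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{\textbf{#1.}}\ }

\title[Fractional Keller-Segel Equation]{Fractional Keller-Segel Equation:
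A Short Proof of Well-posedness, with No Critical Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Lafleche and Salem for
\[
\partial_t\rho=\Lap\rho+\lambda\operatorname{div}((K*\rho)\rho),
\qquad K(x)=x|x|^{-\beta}.
\]
All the a priori bounds come from one computation, in which the equation is
tested against a fractional heat kernel whose centre follows the flow.
Existence and uniqueness then come from one stability estimate. No entropy,
Sobolev inequality or compactness argument is needed. The proof also improves
the theorem: the small mass assumption of the \textit{fair competition} case
$\beta=\alpha$ is removed, and for $\beta\le2$ uniqueness holds among all
nonnegative measure-valued solutions.
\end{abstract}

\maketitle

\section{Introduction}

Equations of Keller-Segel type describe cells that diffuse while attracting
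one another. If the cells move by L\'evy flights, the diffusion is a fractional
Laplacian (see \cite{BC}), and one asks how strong an attraction it can
balance. The model considered here is
\begin{equation}\label{eq:FKS}\tag{FKS}
\partial_t\rho=\Lap\rho+\lambda\operatorname{div}((K*\rho)\rho),
\qquad K(x)=\frac{x}{|x|^\beta},
\end{equation}
for a nonnegative density $\rho$ on $\R^d$. The parameters are $\lambda>0$,
$\alpha\in(0,2)$ and $\beta\in[0,d)$, and $\Lap$ is the Fourier multiplier
$-|\xi|^\alpha$. Scaling separates the \textit{diffusion dominated} case
$\beta<\alpha$, the \textit{fair competition} case $\beta=\alpha$ and the
\textit{aggregation dominated} case $\beta>\alpha$.

The classical equation $\alpha=\beta=d=2$ has a critical mass, above which
solutions blow up \cite{BDP}. Short proofs of existence below this threshold
are given in \cite{BZ,Wei,FT}. For $\alpha<2$, global solutions were obtained
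in \cite{BW}, and the range $1<\beta\le\alpha$ in the plane was studied in
\cite{Salem}. Lafleche and Salem \cite[Theorem~1]{LS} proved well-posedness in
all three cases, assuming a small mass when $\beta=\alpha$. Their proof
combines moment, entropy and $L^p$ estimates, the Sobolev and
Hardy-Littlewood-Sobolev inequalities, tightness in the Skorokhod space, and a
coupling estimate for log-Lipschitz drifts.

Later work on McKean-Vlasov equations treats general singular kernels in Besov
spaces when $\alpha>1$ \cite{CJM1,CJM2}, and H\"older kernels \cite{HRW,Hao}.
As far as we know, no other argument covers the whole range of \cite{LS}, and
global well-posedness for $\beta=\alpha<d$ was known only for small mass. In
the endpoint case $\alpha=\beta=d=1$ on the circle, Burczak and
Granero-Belinch\'on \cite{BGB} showed that there is no critical mass, by
reducing the problem to an equation of Burgers type.

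\section{Main Results}

Write $\weight x=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$, and
set
\[
\kappa=(1-\beta)_+,\qquad p_{\beta,a}=\frac d{d+a-\beta},
\qquad p_\beta=\frac d{d-\beta}.
\]
The spaces $L^1_k$ and $L\ln L$ consist of the integrable $f\ge0$ for which
$\weight x^kf$, respectively $f\ln f$, is integrable. We let $\M_\kappa$ be the
set of nonnegative measures that integrate $\weight x^\kappa$. Convergence in
$\M_\kappa$ is tested against continuous functions that are
$O(\weight x^\kappa)$. We use the notion of solution of \cite{LS}, with the
interaction term written in symmetric form.

\begin{definition}\label{def:sol}
A weak solution of \eqref{eq:FKS} on $[0,T)$ with initial condition
$\rho^\init$ is a curve $\rho\in C([0,T),\M_\kappa)$ such that, for all
$\varphi\in C^2_c$ and $t<T$,
\begin{multline}\label{eq:weak}
\int\varphi\dd\rho_t-\int\varphi\dd\rho^\init
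=\int_0^t\!\int\Lap\varphi\dd\rho_s\dd s\\
-\frac\lambda2\int_0^t\!\iint K(y-z)\cdot(\nabla\varphi(y)-\nabla\varphi(z))
\,\rho_s(\mathrm dy)\rho_s(\mathrm dz)\dd s,
\end{multline}
where $K(0)=0$. If $\beta>2$, one also requires
$\rho\in L^1_\loc([0,T),L^{p_{\beta,2}})$, which makes the last integral
converge. The solution is global if $T=\infty$.
\end{definition}

\begin{theorem}\label{thm:wp}
Let $\alpha\in(0,2)$ and $\beta\in[0,d)$ satisfy $\alpha+\beta>1$, let
$k\in[\kappa,\alpha)$, and let $\rho^\init\in L^1_k$ have mass $M>0$.

\noindent$\bullet$ If $\beta<\alpha$, then \eqref{eq:FKS} has exactly one
global weak solution.

\noindent$\bullet$ If $\beta=\alpha$ and $\rho^\init\in L\ln L$, then
\eqref{eq:FKS} has exactly one global weak solution, whatever the value of
$\lambda M$.

\noindent$\bullet$ If $\beta>\alpha$ and $\rho^\init\in L^p$ with
$p=q'\in(p_{\beta,\alpha},p_\beta)$, then for some $T>0$ there is a weak
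solution in $L^1_\loc([0,T),L^{p_\beta})$. It is the only weak solution on
$[0,T)$ if $\beta\le2$, and the only one in this space if $\beta>2$. One can
take $T=\infty$ when
\begin{equation}\label{eq:small}
\|\rho^\init\|_p\le c\,M(\lambda M)^{-\frac d{q(\beta-\alpha)}},
\end{equation}
where $c>0$ depends only on $d$, $\alpha$, $\beta$ and $p$.
\end{theorem}

\begin{remark}
The statement of \cite[Theorem~1]{LS} does not name a uniqueness class. Its
proof compares two solutions in $L^1((0,T),L^r)\cap L^\infty((0,T),L^1_k)$ with
$r\ge p_\beta$. Theorem~\ref{thm:wp} contains this uniqueness result in every
case, and for $\beta\le2$ it needs no integrability at all. For $\beta>2$ we do
not claim uniqueness in the whole class of Definition~\ref{def:sol}. The
blow-up criterion of \cite{LS} is a separate result and is not revisited here.
\end{remark}

The estimates of \cite[Theorem~2]{LS} come as a by-product, now up to
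$L^\infty$.

\begin{theorem}\label{thm:decay}
The global solutions of Theorem~\ref{thm:wp}, with \eqref{eq:small} assumed if
$\beta>\alpha$, satisfy
\begin{equation}\label{eq:decay}
\|\rho_t\|_r\le CM\min(t,T_0)^{-\frac d{\alpha r'}}
\qquad\text{for all }t>0,\ r\in(1,\infty].
\end{equation}
Here $T_0>0$ depends on $\lambda M$ if $\beta<\alpha$, and $T_0=\infty$
otherwise. The constant $C$ depends on $\lambda M$ only when $\beta=\alpha$.
\end{theorem}

Here is the idea of the proof. The Lipschitz constant of the drift is
controlled by the supremum of $|x|^{-\beta}*\rho_t$, so it is enough to show
that this supremum is integrable in time. We test \eqref{eq:weak} against a
backward fractional heat kernel whose centre is carried by the drift. This
bounds $\rho_t$ pointwise by the solution of the fractional heat equation,
composed with a bi-Lipschitz map, and gives a local bound in the three cases at
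once. When $\beta=\alpha$, we repeat the computation with a kernel that shrinks
faster, and find that no amount of mass can concentrate.

Several ingredients have precedents. Testing against a backward heat kernel
underlies Wei's monotonicity formulas for the classical equation \cite{Wei}.
Centring the stable kernel on a regularized flow is standard for linear
equations \cite{KK,MZ}. Absorbing a large critical drift by changing the scale
of a test function is in the spirit of Kiselev and Nazarov \cite{KN}. The
stability estimate is a dual form of Dobrushin's \cite{Dob}, and for $\beta>2$
we conclude with a variant of Yudovich's argument \cite{Yud}. Apart from
standard measure theory, we use only the bound \eqref{eq:BG} below and It\^o
calculus for equations with a smooth drift \cite{App}.

\section{Proof of Theorem~\ref{thm:wp} and Theorem~\ref{thm:decay}}

Unless stated otherwise, constants depend only on $d$, $\alpha$, $\beta$, and
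on $p$ when it appears. The assumption $\alpha+\beta>1$ means that
$\kappa<\alpha$.

\subsection{Preliminaries}

Fix a smooth radial $\chi:\R^d\to[0,1]$ that vanishes on $B(0,1/2)$ and equals
$1$ outside $B(0,1)$. Put $K_\ell=\chi(\cdot/\ell)K$ for $\ell>0$, and $K_0=K$.
For $\ell>0$, the kernel $K_\ell$ is odd, smooth and $O(\weight x^\kappa)$, its
derivatives of positive order are bounded, and
\begin{equation}\label{eq:K}
|\nabla K_\ell(x)|\le C(\ell+|x|)^{-\beta},\qquad
|K_\eps(x)-K_\ell(x)|\le|x|^{1-\beta}\mathbf 1_{0<|x|<\ell}
\quad(0\le\eps\le\ell).
\end{equation}
For $\eps>0$, an \textit{$\eps$-solution} is a curve in $C([0,T),\M_\kappa)$
that satisfies \eqref{eq:weak} with $K_\eps$ in place of $K$. A $0$-solution is
a weak solution.

The weak formulation extends to test functions $\varphi(t,y)$ such that
$\varphi$, $\nabla\varphi$, $\nabla^2\varphi$ are continuous and bounded, and
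$\partial_t\varphi$ is continuous and $O(\weight y^\kappa)$. This follows by
truncation and dominated convergence, since the integrand of the double
integral is $O(\min(|y-z|^{2-\beta},|y-z|^{1-\beta}))$. In particular the mass
$M$ is conserved. Splitting the kernel at a scale $\ell>0$ with $\ell\ge\eps$,
which may depend on $t$, we get
\begin{equation}\label{eq:split}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int\varphi\dd\rho_t
&=\int\big(\partial_t\varphi+\Lap\varphi
-\lambda(K_\ell*\rho_t)\cdot\nabla\varphi\big)\dd\rho_t+\RR,\\
\RR&=-\frac\lambda2\iint(K_\eps-K_\ell)(y-z)\cdot
(\nabla\varphi(y)-\nabla\varphi(z))\,\rho_t(\mathrm dy)\rho_t(\mathrm dz),
\end{aligned}
\end{equation}
in the sense of absolutely continuous functions of $t$.

Let $G_s(x)=s^{-d/\alpha}G_1(s^{-1/\alpha}x)$ be the kernel of $P_s=e^{s\Lap}$.
In every dimension $d$, one has \cite[Theorem~2.1]{BG}
\begin{equation}\label{eq:BG}
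C^{-1}\weight x^{-d-\alpha}\le G_1(x)\le C\weight x^{-d-\alpha}.
\end{equation}
By subordination, $G_1$ is a mixture of Gaussians whose mixing law does not
depend on $d$. Hence $\nabla G_1(x)=-2\pi x\,\tilde G_1(|x|)$, where
$\tilde G_1$ is the radial profile of the kernel in dimension $d+2$ (see
\cite{BJ}). Thus $G_1$ is radially decreasing, and \eqref{eq:BG} in dimensions
$d+2$ and $d+4$ gives $|\nabla^jG_1|\le C\weight x^{-j}G_1$ for $j=1,2$. By
scaling,
\begin{gather}
\alpha s\,\partial_sG_s(y)=|y||\nabla G_s(y)|-d\,G_s(y),\qquad
|y||\nabla G_s(y)|\le CG_s(y),\label{eq:G1}\\
|\nabla G_s(y)-\nabla G_s(z)|\le Cs^{-2/\alpha}|y-z|\,G_s(y)
\quad\text{if }|y-z|\le s^{1/\alpha}.\label{eq:G2}
\end{gather}

For a nonnegative measure $\mu$ and $\ell\ge0$, define
\[
\NN_\ell(\mu)=\sup_{x\in\R^d}\int\frac{\mu(\mathrm dy)}{(\ell+|x-y|)^\beta},
\qquad \NN(\mu)=\NN_0(\mu)=\sup_{\ell>0}\NN_\ell(\mu).
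\]
The map $s\mapsto\NN(P_s\mu)$ is nonincreasing, because $P_s$ is an averaging
operator. For $\ell>0$,
\begin{equation}\label{eq:N1}
\|\nabla K_\ell*\mu\|_\infty+\ell^{-\beta}\sup_y\mu(B(y,\ell))\le C\NN_\ell(\mu),
\qquad \NN_\ell(\mu)\le C\NN(P_{\ell^\alpha}\mu).
\end{equation}
The first bound follows from \eqref{eq:K}. The second holds because a fixed
fraction of the mass of $G_{\ell^\alpha}$ lies in $B(0,\ell)$. Finally, let
$p=q'$ equal $1$ or belong to $(1,p_\beta)$. Splitting the integral at
$|x-y|=R$ and using H\"older's inequality gives
\begin{equation}\label{eq:N2}
\NN(f)\le CR^{d-\beta}\|f\|_\infty+CR^{\frac dq-\beta}\|f\|_p.
\end{equation}
Young's inequality, followed by \eqref{eq:N2} with $R=s^{1/\alpha}$, yields
\begin{equation}\label{eq:N3}
\|P_s\mu\|_r\le Cs^{-\frac d\alpha(\frac1p-\frac1r)}\|\mu\|_p\quad(r\ge p),
\qquad
\NN(P_s\mu)\le Cs^{-\frac1\alpha(\beta-\frac dq)}\|\mu\|_p,
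\end{equation}
where $\|\mu\|_1$ is the mass of $\mu$.

\subsection{A priori estimates}

In this subsection $\rho$ is any $\eps$-solution of mass $M$, with $\eps\ge0$,
and $\tau>0$ is a time in its interval of definition. Everything rests on the
following computation.

\begin{lem}[Moving heat kernel]\label{lem:key}
Let $s$ and $\ell$ be positive $C^1$ functions on $[0,\tau]$ with
$\ell\le s^{1/\alpha}$. Assume that $\beta\le2$ or that $\ell\le\eps$. Let
$x(t)$ solve $x'=b(t,x)$, where
$b(t,\cdot)=-\lambda K_{\max(\ell(t),\eps)}*\rho_t$, and set
\[
u(t)=(P_{s(t)}\rho_t)(x(t)),\qquad
w(t)=\int|y-x(t)|\,|\nabla G_{s(t)}(y-x(t))|\,\rho_t(\mathrm dy).
\]
Then, almost everywhere on $[0,\tau]$,
\begin{equation}\label{eq:key}
u'\le\frac{1+s'}{\alpha s}\,(w-d\,u)
+C\lambda\,\NN_\ell(\rho_t)\Big(w+\frac{\ell^2}{s^{2/\alpha}}\,u\Big).
\end{equation}
\end{lem}

\begin{proof}
The field $b$ is continuous, and
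$\|\nabla b(t)\|_\infty\le C\lambda\NN_\ell(\rho_t)\le C\lambda M\ell^{-\beta}$
by \eqref{eq:N1}. So its flow is well defined. Apply \eqref{eq:split} at the
scale $\max(\ell,\eps)$ to $\varphi(t,y)=G_{s(t)}(y-x(t))$. Since
$\Lap G_s=\partial_sG_s$, the first integrand is
\[
(1+s')\,\partial_sG_s(y-x)+(b(t,y)-b(t,x))\cdot\nabla G_s(y-x).
\]
By \eqref{eq:G1}, its integral is at most
$\frac{1+s'}{\alpha s}(w-d\,u)+C\lambda\NN_\ell(\rho_t)w$. The remainder $\RR$
vanishes if $\ell\le\eps$. Otherwise $\beta\le2$, and \eqref{eq:K} and
\eqref{eq:G2} give
\begin{align*}
|\RR|&\le C\lambda s^{-2/\alpha}\iint_{0<|y-z|<\ell}|y-z|^{2-\beta}G_s(y-x)\,
\rho_t(\mathrm dy)\rho_t(\mathrm dz)\\
&\le C\lambda s^{-2/\alpha}\ell^{2-\beta}\,u\,\sup_y\rho_t(B(y,\ell)).
\end{align*}
We conclude with \eqref{eq:N1}.
\end{proof}

We first take $s'=-1$, which cancels the first term of \eqref{eq:key}.

\begin{prop}[Comparison with the heat flow]\label{prop:local}
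Assume that $\beta\le2$ or $\eps>0$. There is a constant $c_0>0$ such that, if
$0\le t_0<t$ and
\begin{equation}\label{eq:crit}
\lambda\int_0^{t-t_0}\NN(P_s\rho_{t_0})\dd s\le c_0,
\end{equation}
then $\NN(\rho_t)\le C\NN(P_{t-t_0}\rho_{t_0})$ and
$\|\rho_t\|_r\le C\|P_{t-t_0}\rho_{t_0}\|_r$ for all $r\in(1,\infty]$.
\end{prop}

\begin{proof}
We may assume $t_0=0$. Fix a constant $\ell>0$, with $\ell\le\eps$ if $\eps>0$,
and put
\[
\sigma=\ell^\alpha,\qquad
\Lambda(\tau)=\lambda\int_0^\tau\NN_\ell(\rho_{t'})\dd t'<\infty.
\]
For $\tau\in(0,t]$, apply Lemma~\ref{lem:key} with $s(t')=\sigma+\tau-t'$. As
$w\le Cu$ by \eqref{eq:G1}, we obtain $u'\le C\Lambda'u$. Therefore
\[
P_\sigma\rho_\tau\le e^{C\Lambda(\tau)}\,(P_{\sigma+\tau}\rho_0)\circ\Theta
\quad\text{on }\R^d,
\]
where $\Theta$ is the flow map $x(\tau)\mapsto x(0)$. Both $\Theta$ and
$\Theta^{-1}$ are $e^{C\Lambda(\tau)}$-Lipschitz, so a change of variables
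gives
\begin{equation}\label{eq:compare}
\NN(P_\sigma\rho_\tau)\le e^{C\Lambda(\tau)}\NN(P_\tau\rho_0),\qquad
\|P_\sigma\rho_\tau\|_r\le e^{C\Lambda(\tau)}\|P_\tau\rho_0\|_r.
\end{equation}
With \eqref{eq:N1}, the first bound implies
$\Lambda'(\tau)\le C_1\lambda\,e^{C_1\Lambda(\tau)}\NN(P_\tau\rho_0)$ for some
constant $C_1$. Integrating, we find $1-e^{-C_1\Lambda(t)}\le C_1^2c_0$. We
choose $c_0=1/(2C_1^2)$, so that $e^{C_1\Lambda(t)}\le2$ for every $\ell$. It
remains to let $\ell\to0$ in \eqref{eq:compare} at $\tau=t$, since $\NN$ and
$\|\cdot\|_r$ are lower semicontinuous for the weak convergence of measures.
\end{proof}

We next take $s'$ very negative, so that the first term of \eqref{eq:key}
absorbs $w$.

\begin{prop}[No concentration]\label{prop:fair}
If $\beta=\alpha$, there is $\gamma\in(0,1)$, depending on $\lambda M$, such
that
\[
\NN(P_\sigma\rho_\tau)\le CM\sigma^{\gamma-1}\tau^{-\gamma}
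\qquad\text{for all }\sigma>0.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:key} with $s(t)=\sigma+L(\tau-t)$ and
$\ell=\eta s^{1/\alpha}$, where $L\ge1$ and $\eta\in(0,1]$. Since
$\NN_\ell(\rho_t)\le M\eta^{-\alpha}/s$, we get
\[
\alpha s\,u'\le(L-1)(d\,u-w)+C_2\lambda M(\eta^{-\alpha}w+\eta^{2-\alpha}u).
\]
Because $\alpha<2$, we can choose $\eta$ with
$C_2\lambda M\eta^{2-\alpha}\le d/2$. We then set
$L=1+C_2\lambda M\eta^{-\alpha}$ and $\gamma=1/(2L)$. The terms in $w$ cancel,
leaving $\alpha s\,u'\le L(1-\gamma)\,d\,u$. This says that
$s^{(1-\gamma)d/\alpha}u$ is nonincreasing. Now $u(0)\le CMs(0)^{-d/\alpha}$
and $s(0)\ge\tau$, while $x(\tau)$ is arbitrary. Hence
\[
\|P_\sigma\rho_\tau\|_\infty\le CMR^{-d},\qquad
\text{where }R^\alpha=\sigma^{1-\gamma}\tau^\gamma.
\]
The claim follows from \eqref{eq:N2} with $p=1$ and this value of $R$.
\end{proof}

\begin{cor}\label{cor:h}
In each case of Theorem~\ref{thm:wp} there are $T\in(0,\infty]$ and
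$h\in L^1_\loc([0,T))$, independent of $\eps$, with the following properties.
If $\beta\le2$ or $\eps>0$, every $\eps$-solution starting from $\rho^\init$
satisfies
\begin{equation}\label{eq:h}
\NN(\rho_t)\le h(t),\qquad\text{and also}\quad
\|\rho_t\|_{p_\beta}\le h(t)\ \text{ if }\beta>\alpha,
\end{equation}
at all times $t\in(0,T)$ at which it is defined. If $\beta\le\alpha$ or
\eqref{eq:small} holds, then $T=\infty$ and these solutions satisfy
\eqref{eq:decay}.
\end{cor}

\begin{proof}
In each case we check \eqref{eq:crit}. The bounds, including \eqref{eq:decay},
then follow from Proposition~\ref{prop:local} and \eqref{eq:N3}. Write
$g(s)=\NN(P_s\rho^\init)$.

\step{Case $\beta<\alpha$}
We have $\NN(P_s\rho_{t_0})\le CMs^{-\beta/\alpha}$ for every $t_0$. So
\eqref{eq:crit} holds whenever $t-t_0\le T_0$, for some $T_0>0$ depending on
$\lambda M$. Take $t_0=(t-T_0)_+$ and $h(t)=CM\min(t,T_0)^{-\beta/\alpha}$.

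\step{Case $\beta=\alpha$}
Take $t_0=(1-\delta)t$ with $0<\delta\le1/2$. By Proposition~\ref{prop:fair},
the left side of \eqref{eq:crit} is at most
$C\lambda M(2\delta)^\gamma/\gamma$. This is less than $c_0$ for some $\delta$
depending on $\lambda M$. We obtain \eqref{eq:decay} and
$\NN(\rho_t)\le CM/(\delta t)$ for all $t>0$.

To get an integrable bound near $t=0$, write
$\rho^\init=\min(\rho^\init,1/s)+(\rho^\init-1/s)_+$. Use \eqref{eq:N2} with
$R=s^{1/d}$ for the first part and \eqref{eq:N3} for the second, both with
$p=1$:
\[
g(s)\le C(1+M)s^{-\beta/d}+\frac Cs\int_{\{\rho^\init>1/s\}}\rho^\init.
\]
The integral of the last term over $s\in(0,1)$ is
$C\int\rho^\init\ln_+\rho^\init$, so $g\in L^1(0,1)$. Thus \eqref{eq:crit}
holds with $t_0=0$ for small $t$. We take $h=Cg$ for such $t$, and
$h(t)=CM/(\delta t)$ afterwards.

\step{Case $\beta>\alpha$}
Let $\theta=(\beta-d/q)/\alpha$. The condition $p>p_{\beta,\alpha}$ means that
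$\theta<1$. By \eqref{eq:N3},
\[
g(s)\le C\min\big(\|\rho^\init\|_p\,s^{-\theta},\,Ms^{-\beta/\alpha}\big),
\qquad
\|P_s\rho^\init\|_{p_\beta}\le C\|\rho^\init\|_p\,s^{-\theta}.
\]
So \eqref{eq:crit} holds with $t_0=0$ up to some time $T>0$, and we take
$h(t)=C\|\rho^\init\|_p\,t^{-\theta}$. Splitting the integral where the two
bounds on $g$ agree, we also find
\[
\int_0^\infty g\le CM\big(\|\rho^\init\|_p/M\big)^{q(\beta-\alpha)/d}.
\]
Under \eqref{eq:small} with $c$ small enough, \eqref{eq:crit} therefore holds
with $t_0=0$ for all $t$.
\end{proof}

\subsection{Stability and conclusion}

Let $\rho^\init$, $T$ and $h$ be as in Corollary~\ref{cor:h}. For $\eps>0$, a
global $\eps$-solution is given by the usual McKean-Vlasov construction
\cite{Szn}. Let $Z$ be the L\'evy process with generator $\Lap$, and let $X_0$
be independent of $Z$ with law $\rho^\init/M$. Consider
\begin{equation}\label{eq:SDE}
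X_t=X_0+Z_t-\lambda\int_0^t(K_\eps*\rho^\eps_s)(X_s)\dd s,
\qquad\rho^\eps_t=M\operatorname{Law}(X_t).
\end{equation}
The kernel $K_\eps$ is Lipschitz and $O(\weight x^\kappa)$, and
$\E\sup_{s\le t}\weight{X_0+Z_s}^\kappa<\infty$ because $\kappa<\alpha$. So the
Picard iteration for $X-X_0-Z$ converges in the norm $\E\sup_{s\le t}|\cdot|$,
for every $t$. Dominated convergence gives
$\rho^\eps\in C([0,\infty),\M_\kappa)$, and It\^o's formula shows that
$\rho^\eps$ is an $\eps$-solution.

For $\mu,\nu\in\M_\kappa$ of mass $M$, set
\begin{gather*}
W(\mu,\nu)=\sup\Big\{\int\varphi\dd(\mu-\nu):
\varphi\in C_b^\infty,\ \|\nabla\varphi\|_\infty\le1\Big\},\\
e_\ell(\mu)=\iint_{0<|y-z|<\ell}|y-z|^{1-\beta}\mu(\mathrm dy)\mu(\mathrm dz)
\le\ell M\NN(\mu).
\end{gather*}
By truncation and mollification, the supremum is unchanged if one allows all
$1$-Lipschitz functions that are $O(\weight x^\kappa)$. By \eqref{eq:K}, the
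remainder in \eqref{eq:split} satisfies
\begin{equation}\label{eq:R}
|\RR|\le\lambda\|\nabla\varphi\|_\infty\,e_\ell(\rho_t).
\end{equation}

\begin{lem}[Stability]\label{lem:stab}
Let $\tau<T$, $\eps>0$ and $0\le\delta\le\eps$. Let $\rho$ be a
$\delta$-solution starting from $\rho^\init$ and defined on $[0,\tau]$. Then
\[
\sup_{t\le\tau}W(\rho_t,\rho^\eps_t)\le
A\Big(\int_0^\tau e_\eps(\rho_s)\dd s\Big)
\exp\Big(A\int_0^\tau\NN_\eps(\rho_s)\dd s\Big),
\]
where $A$ depends on $\lambda$ and $\int_0^\tau h$, but not on $\eps$, $\delta$
or $\rho$.
\end{lem}

\begin{proof}
We may assume that the right side is finite. Fix $t\le\tau$ and
$\varphi\in C_b^\infty$ with $\|\nabla\varphi\|_\infty\le1$. Let
$b=-\lambda K_\eps*\rho^\eps$, and for $0\le s\le t$ define
\[
\varphi_s(x)=\E\,\varphi(X^{s,x}_t),\qquad\text{where}\quad
X^{s,x}_r=x+Z_r-Z_s+\int_s^rb(r',X^{s,x}_{r'})\dd r'.
\]
For each path of $Z$, this is an ordinary differential equation whose field has
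bounded space derivatives of every positive order. So $\varphi_s$ has bounded
derivatives, and by \eqref{eq:N1} and \eqref{eq:h},
\[
\|\nabla\varphi_s\|_\infty\le\exp\int_s^t\|\nabla b\|_\infty
\le A_0:=\exp\Big(C\lambda\int_0^\tau h\Big).
\]
Moreover, $\varphi_s$ solves the backward Kolmogorov equation
$\partial_s\varphi_s+\Lap\varphi_s+b\cdot\nabla\varphi_s=0$ with
$\varphi_t=\varphi$. In particular $\partial_s\varphi_s=O(\weight x^\kappa)$,
so it is an admissible test function.

Use it in \eqref{eq:split} at the scale $\eps$, for $\rho$ and for $\rho^\eps$.
The quantity $\int\varphi_s\dd\rho^\eps_s$ is constant, so
\[
\int\varphi\dd(\rho_t-\rho^\eps_t)
=\int_0^t\Big(\lambda\int F_s\dd(\rho^\eps_s-\rho_s)+\RR\Big)\dd s,\qquad
F_s(z)=\int\nabla\varphi_s(y)\cdot K_\eps(y-z)\,\rho_s(\mathrm dy).
\]
We have $F_s=O(\weight z^\kappa)$, uniformly in $s$, $t$ and $\varphi$.
Together with \eqref{eq:R}, this shows that $W(\rho_t,\rho^\eps_t)$ is bounded
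on $[0,\tau]$. By \eqref{eq:K}, we also have
$\|\nabla F_s\|_\infty\le CA_0\NN_\eps(\rho_s)$. Hence
\[
W(\rho_t,\rho^\eps_t)\le\lambda A_0\int_0^t
\big(C\NN_\eps(\rho_s)\,W(\rho_s,\rho^\eps_s)+e_\eps(\rho_s)\big)\dd s,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:wp} and~\ref{thm:decay}]
Fix $\tau<T$. Below, $C_\tau$ may depend on $\tau$ and on the data, but not on
$\eps$ or $\delta$. If the solution $\rho$ of Lemma~\ref{lem:stab} satisfies
$\NN(\rho_s)\le h(s)$, then $e_\eps(\rho_s)\le\eps Mh(s)$ and
$\NN_\eps(\rho_s)\le h(s)$, so that
\begin{equation}\label{eq:rate}
\sup_{t\le\tau}W(\rho_t,\rho^\eps_t)\le C_\tau\,\eps.
\end{equation}

\step{Step 1. Existence}
By Corollary~\ref{cor:h}, \eqref{eq:rate} applies to $\rho^\delta$ for
$0<\delta\le\eps$. Now $W$ dominates the bounded Lipschitz distance, which is
complete on nonnegative measures of mass $M$. So $\rho^\eps_t$ converges weakly
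to some $\rho_t$ as $\eps\to0$, and this limit satisfies \eqref{eq:rate}. Since
$\weight x^\kappa$ is $1$-Lipschitz, the moments of order $\kappa$ also
converge, uniformly on $[0,\tau]$. Thus $\rho\in C([0,T),\M_\kappa)$.

By lower semicontinuity, $\rho$ inherits \eqref{eq:h}, and \eqref{eq:decay} in
the global cases. If $\beta>\alpha$, it follows that
$\rho\in L^1_\loc([0,T),L^{p_\beta})$. By interpolation with $L^1$, this gives
the integrability required in Definition~\ref{def:sol} when $\beta>2$.

To check \eqref{eq:weak}, fix $\varphi\in C^2_c$ and $\ell>0$, and integrate
\eqref{eq:split} in time for $\rho^\eps$ with $\eps\le\ell$. As $K_\ell$ is
Lipschitz, $K_\ell*\rho^\eps\to K_\ell*\rho$ uniformly on $[0,\tau]\times\R^d$.
So every term except $\RR$ passes to the limit. By \eqref{eq:R} and
\eqref{eq:h}, the time integral of $|\RR|$ is at most
$\lambda\|\nabla\varphi\|_\infty\,\ell M\int_0^\tau h$. The same bound holds
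for the error made when $K_\ell$ is replaced by $K$ in the limiting identity.
Letting $\ell\to0$ proves \eqref{eq:weak}.

\step{Step 2. Uniqueness}
Let $\rho$ now be any weak solution starting from $\rho^\init$. It suffices to
show that it is the limit of $\rho^\eps$. If $\beta\le2$,
Corollary~\ref{cor:h} applies to $\rho$, and the claim is \eqref{eq:rate}.

If $\beta>2$, we assume that $\rho\in L^1((0,\tau),L^{p_\beta})$. The conjugate
exponent of $p_\beta$ is $d/\beta$, so for $\eps\le1/2$ H\"older's inequality
gives
\[
e_\eps(\rho_s)\le C\eps M\|\rho_s\|_{p_\beta},\qquad
\NN_\eps(\rho_s)\le M+C|\ln\eps|^{\beta/d}\|\rho_s\|_{p_\beta}.
\]
Lemma~\ref{lem:stab} then bounds $W(\rho_t,\rho^\eps_t)$ by
$C'\eps\exp(C'|\ln\eps|^{\beta/d})$, with $C'$ independent of $\eps$. This
tends to $0$ because $\beta<d$.
\end{proof}

\begin{remark}
The moment of order $k$ was not needed, but it is propagated, as in \cite{LS}.
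Indeed, the drift in \eqref{eq:SDE} is at most $C_\tau(1+h(t))(1+|x|)$ on
$[0,\tau]$, uniformly in $\eps\le1$. Gronwall's lemma gives
$|X_t|\le C_\tau(1+|X_0|+\sup_{s\le\tau}|Z_s|)$, and the right side has a
finite moment of order $k<\alpha$. Hence $\rho\in L^\infty_\loc([0,T),L^1_k)$.
\end{remark}

\end{document}
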